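\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bN}{\mathbb N}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}

\title{Contractive weighted shifts dilate to translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Hartz's theorem that contractive multivariable weighted shifts have
  commuting unitary dilations and satisfy von Neumann's inequality. The monomials are represented by
  the bars of a histogram, and the unitaries are translations. The argument also applies to
  weighted shifts on $\ell^r$.
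\end{abstract}

\maketitle

\section{Introduction}

A commuting tuple $T=(T_1,\ldots,T_d)$ of Hilbert space contractions is said to satisfy von Neumann's
inequality if
\begin{equation}
  \label{eqn:vN}
  \|p(T)\| \le \sup\{|p(z)| : z \in \overline{\bD}^d\}
  \quad \text{for all } p \in \bC[z_1,\ldots,z_d],
\end{equation}
where $\overline{\bD}$ is the closed unit disc. The case $d=1$ goes back to von Neumann \cite{Neumann51}.
The inequality holds whenever $T$ dilates to commuting unitaries, and such a dilation always exists
for $d=1$ and $d=2$, by theorems of Sz.-Nagy \cite{SzNagy53} and And\^o \cite{Ando63}.
For $d=3$, Parrott \cite{Parrott70} showed that there may be no dilation, and examples of
Kaijser--Varopoulos \cite{Varopoulos74} and Crabb--Davie \cite{CD75} violate \eqref{eqn:vN} itself.

Lubin and Shields \cite[Question 36]{Shields74} asked whether \eqref{eqn:vN} is true for the following
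tuples. Given strictly positive numbers $(\beta_I)_{I \in \bN^d}$ with $\beta_0=1$, let $H^2(\beta)$ be the
Hilbert space of formal power series in which the monomials $z^I$ form an orthogonal basis with
\[
  \|z^I\| = \beta_I .
\]
If multiplication by each variable $z_j$ defines a bounded operator $T_j$ on $H^2(\beta)$, then
$T=(T_1,\ldots,T_d)$ is called a \emph{$d$-variable weighted shift}. Hartz
\cite[Theorem 1.1]{Hartz17} settled the question, and this note gives a simpler proof of his result.

\begin{thm}[Hartz]
  \label{thm:main}
  Every $d$-variable weighted shift $T$ consisting of contractions has a dilation to $d$ commuting
  unitaries. Consequently, $T$ satisfies \eqref{eqn:vN}, as well as its analogue for matrices of
  polynomials.
\end{thm}

The idea is to place a bar of height $\beta_I^2$ over each point $I \in \bN^d$ and to identify $z^I$ with the
indicator function of this bar. Contractivity says that the heights decrease. Thus the bar over $I$, when
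translated to $I+K$, covers the bar that stands there. Projecting back onto the span of the bars
removes the excess and leaves $z^{I+K}$.

The original proof truncates $T$ to finite dimensions and applies the maximum modulus principle
repeatedly to move the weights, subject to the commutation relations, until all have modulus one. This
gives the matrix inequality, from which the dilation is obtained by Arveson's theorem. The method was
adapted to the unit ball by Dey, Gupta and Kumar \cite{DGK26}.

The work closest to ours is that of Kumar and Mal \cite{KM26} on spherical dilations, that is, dilations
to commuting normal operators $N_j$ with $\sum_j N_j^*N_j=1$. Their Theorem A characterizes the weighted
shifts with such a dilation in terms of a doubly indexed family of complex measures, subject to
covariance, moment and positivity conditions. The dilation space is built from the measures by a quotient
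and a completion, as in Stinespring's theorem. They deduce that a spherical dilation persists when the
weights are decreased \cite[Corollary 3.2]{KM26}. To do so, they multiply the measures by a kernel
$\min(q_I^2,q_J^2)/(q_Iq_J)$ and check positivity using the indicator functions of the intervals
$[0,q_I^2]$. Applied to $d^{-1/2}T$, with $q_I=\beta_I$ and with measures on the torus $d^{-1/2}\bT^d$,
their argument also yields Theorem \ref{thm:main}.

Our bars are these same intervals, so that ingredient is not new. The simplification is that, once they
are placed side by side, they span a copy of $H^2(\beta)$ in a space on which the unitaries are already
given. No family of measures has to be produced, no positivity has to be checked, and no dilation theorem
or criterion is used. Moreover, the unitaries do not depend on $\beta$.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:proof} contains the whole proof of Theorem
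\ref{thm:main}. In Section \ref{sec:variations}, which is not needed for that proof, the same argument
gives an explicit form of the corollary of Kumar and Mal and a version of Theorem \ref{thm:main}
on $\ell^r$.

\section{Preliminaries on weighted shifts}
\label{sec:prelim}

We write $\bN=\{0,1,2,\ldots\}$, denote the unit circle by $\bT$ and the standard basis of $\bZ^d$ by
$\varepsilon_1,\ldots,\varepsilon_d$, and let $\chi_E$ be the indicator function of a set $E$.
For a commuting tuple $T$ and $K=(k_1,\ldots,k_d) \in \bN^d$, put $T^K=T_1^{k_1}\cdots T_d^{k_d}$.
A commuting tuple $T$ on $\cH$ \emph{dilates} to a commuting tuple $U$ on $\cK$ if there is an isometry
$V:\cH \to \cK$ such that
\[
  T^K = V^* U^K V \quad \text{for all } K \in \bN^d.
\]

\begin{rem}
  \label{rem:weights}
  Weighted shifts are often defined instead as commuting tuples of bounded operators that act on an
  orthonormal basis $(e_I)_{I \in \bN^d}$ by
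  \begin{equation}
    \label{eqn:weights}
    T_j e_I = w_{I,j}\, e_{I+\varepsilon_j}, \qquad w_{I,j} \in \bC \setminus \{0\}.
  \end{equation}
  It is well known that the two definitions agree up to unitary equivalence \cite{JL79}. Indeed, the
  shift on $H^2(\beta)$ has this form with $e_I=z^I/\beta_I$ and weights
  $w_{I,j}=\beta_{I+\varepsilon_j}/\beta_I$. Conversely, if \eqref{eqn:weights} holds, then $T^Ie_0$ is a
  non-zero multiple of $e_I$. With $\beta_I=\|T^Ie_0\|$, the map $z^I \mapsto T^Ie_0$ therefore extends to
  a unitary, which carries multiplication by $z_j$ on $H^2(\beta)$ to $T_j$.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Equip $X=\bZ^d \times (0,1]$ with the product $\mu$ of counting measure and Lebesgue measure. The
translations
\begin{equation}
  \label{eqn:U}
  (U_j g)(I,t) = g(I-\varepsilon_j,t) \qquad (1 \le j \le d)
\end{equation}
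are commuting unitaries on $L^2(X)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $T$ act on $H^2(\beta)$. For $I,K \in \bN^d$, the contraction $T^K$ maps $z^I$ to $z^{I+K}$, so
  $\beta_{I+K} \le \beta_I$. In particular, $\beta_I \le 1$ for all $I$. The bars
  \[
    B_I = \{I\} \times (0,\beta_I^2] \subset X \qquad (I \in \bN^d)
  \]
  are disjoint and $\mu(B_I)=\|z^I\|^2$. Hence $Vz^I=\chi_{B_I}$ defines an isometry
  $V:H^2(\beta) \to L^2(X)$. Since $\beta_{I+K} \le \beta_I$, translating $B_I$ by $K$ gives
  \begin{equation}
    \label{eqn:split}
    U^K \chi_{B_I} = \chi_{B_{I+K}} + \chi_R,
    \quad \text{where } R = \{I+K\} \times (\beta_{I+K}^2,\beta_I^2].
  \end{equation}
  The set $R$ meets none of the bars, so $V^*\chi_R=0$. Therefore
  \[
    V^*U^KVz^I = z^{I+K} = T^Kz^I .
  \]
  The monomials span a dense subspace, so $T$ dilates to $U$.

  It follows that $p(T)=V^*p(U)V$ for every polynomial $p$, and entrywise for every matrix $p$ of
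  polynomials. Taking Fourier series in the $\bZ^d$ variable turns $p(U)$ into multiplication by $p(z)$,
  where $z \in \bT^d$. Thus $\|p(T)\| \le \|p(U)\| \le \sup_{z \in \bT^d}\|p(z)\|$.
\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=0.9]
    \foreach \n/\h in {0/3, 1/2.4, 2/1.6, 3/1, 4/0.6} {
      \filldraw[fill=black!15] (1.2*\n,0) rectangle ++(0.7,\h);
      \node[below] at (1.2*\n+0.35,0) {$B_{\n}$};
    }
    \draw (-0.4,0) -- (5.9,0);
    \draw[dashed] (3.6,1) rectangle (4.3,2.4);
    \node at (3.95,1.7) {$R$};
    \draw[->] (2,2.1) -- node[above] {$U^2$} (3.5,2.1);
  \end{tikzpicture}
  \caption{Equation \eqref{eqn:split} for $d=1$, $I=1$ and $K=2$.}
\end{figure}

\begin{rem}
  In the notation of Remark \ref{rem:weights}, non-zero weights are needed only to ensure that the
  vectors $T^Ie_0$ span a dense subspace. Some such hypothesis is necessary: Hartz
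  \cite[Section 5]{Hartz17} constructed a contractive shift in three variables, with some weights equal to
  zero, which has no commuting unitary dilation.
\end{rem}

\section{Two variations}
\label{sec:variations}

Theorem \ref{thm:main} compares $T$ with the shift whose weights all equal $1$. One can compare it
in the same way with any shift that has larger weights.

\begin{prop}
  \label{prop:domination}
  Let $T$ on $H^2(\beta)$ and $S$ on $H^2(\gamma)$ be $d$-variable weighted shifts such that
  $\beta_{I+\varepsilon_j}/\beta_I \le \gamma_{I+\varepsilon_j}/\gamma_I$ for all $I$ and $j$.
  Then $T$ dilates to $(S_1 \otimes 1,\ldots,S_d \otimes 1)$ on $H^2(\gamma) \otimes L^2(0,1)$.
\end{prop}

\begin{proof}
  The numbers $h_I=\beta_I^2/\gamma_I^2$ satisfy $h_{I+K} \le h_I \le 1$, and
  $Vz^I=z^I \otimes \chi_{(0,h_I]}$ defines an isometry on $H^2(\beta)$. We have
  \[
    (S^K \otimes 1)Vz^I = Vz^{I+K} + z^{I+K} \otimes \chi_{(h_{I+K},h_I]} .
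  \]
  The last term is orthogonal to the range of $V$, so $V^*(S^K \otimes 1)V=T^K$.
\end{proof}

If $S$ has a spherical dilation $N$, then $N \otimes 1$ is therefore a spherical dilation of $T$. This
recovers \cite[Corollary 3.2]{KM26} without Theorem A of that paper. Proposition \ref{prop:domination} also
gives $\|p(T)\| \le \|p(S)\|$ for all polynomials $p$. For $d=1$, this inequality is a case of Kacnelson's
theorem \cite{Kacnelson72} that $\|DAD^{-1}\| \le \|A\|$ when $A$ is lower triangular and $D$ is diagonal
with positive decreasing entries.

Finally, \eqref{eqn:split} is an identity between sets, so it can be used in the absence of an inner
product. The next result may be compared with the Akcoglu--Sucheston dilation of a single positive
contraction on $L^r$ \cite{AS77}.

\begin{prop}
  Let $1 \le r < \infty$, and let $T$ be a commuting tuple of contractions on $\ell^r(\bN^d)$ which acts on
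  the standard basis as in \eqref{eqn:weights}. Let $U$ be the tuple of translations \eqref{eqn:U} on
  $L^r(X)$. Then there are an isometry $V:\ell^r(\bN^d) \to L^r(X)$ and a contraction
  $Q:L^r(X) \to \ell^r(\bN^d)$ such that $T^K=QU^KV$ for all $K \in \bN^d$.
\end{prop}

\begin{proof}
  The vector $f_I=T^Ie_0$ is a non-zero multiple of $e_I$, and $\|f_{I+K}\| \le \|f_I\| \le 1$. Put
  $B_I=\{I\} \times (0,\|f_I\|^r]$ and define
  \[
    Vf_I = \chi_{B_I}, \qquad
    Qg = \sum_{I \in \bN^d} \Big( \frac{1}{\mu(B_I)} \int_{B_I} g \, d\mu \Big) f_I .
  \]
  The bars are disjoint and $\mu(B_I)=\|f_I\|^r$, so $V$ is an isometry and, by Jensen's inequality, $Q$ is
  a contraction. As in \eqref{eqn:split}, the function $U^K\chi_{B_I}-\chi_{B_{I+K}}$ vanishes on every bar.
  Hence $QU^KVf_I=f_{I+K}=T^Kf_I$, and the result follows since the $f_I$ span a dense subspace.
\end{proof}

\end{document}
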